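\documentclass[reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[theo]{Remark}
\newcommand{\cH}{\mathcal H}
\newcommand{\cF}{\mathcal F}
\newcommand{\ba}{\mathbf a}
\newcommand{\bb}{\mathbf b}

\begin{document}

\title[Layered Ising magnetization via a triangular factorization]{Magnetization in the zig-zag layered Ising model via a triangular factorization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Chelkak, Hongler and Mahfouf expressed the magnetization of the zig-zag layered Ising model in a half-plane through the square root of a Jacobi matrix, and hence through Hankel determinants. We give a short proof of their theorem for arbitrary interaction parameters. In a strip of finite width, the square root turns out to be the product of a lower and an upper triangular matrix, from whose diagonals the magnetizations can be read off. The proof needs no boundary value problem, no diagonalization of the transfer matrix and no Wick theorem.
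\end{abstract}

\maketitle

\section{Introduction}

Determinantal formulas for the spin correlations of the planar Ising model go back to Kaufman and Onsager; the classical theory is presented in~\cite{MW-book}. Part of this theory survives in \emph{layered} models, whose couplings vary in one direction only~\cite{MW68,AM74}. For layers parallel to a diagonal of the square grid, Chelkak, Hongler and Mahfouf~\cite[Theorem~1.1]{CHM} found a formula for the magnetization in a half-plane that holds for every sequence of ferromagnetic couplings. The purpose of this note is to give a short, self-contained proof of that formula.

The proof in~\cite{CHM} takes place in infinite volume. It introduces a Kadanoff--Ceva observable~\cite{KC} on a double cover of the half-plane and derives discrete Cauchy--Riemann and harmonicity equations for it. It then shows, using two random walks and a case analysis, that the bounded solution is unique, and constructs this solution by functional calculus.

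A second route can be assembled from the physics literature, although we do not know a place where it is carried through to the half-plane formula. Igl\'oi and Lajk\'o~\cite{IL} showed that the transfer matrix of the diagonally layered model commutes with the Hamiltonian of a quantum Ising chain; see~\cite{SM} for the homogeneous case. Igl\'oi and Rieger~\cite[Section~II.A]{IR} wrote the magnetization of such a chain with fixed ends as a determinant. To do so they pass to the dual chain, identify a parity sector, diagonalize the Hamiltonian following Lieb, Schultz and Mattis~\cite{LSM}, and apply Wick's theorem. The link between such correlations and polar factors of bidiagonal matrices is also used in the recent paper~\cite[Appendix~A]{GV}.

We borrow the commuting chain from the second route and a triangularity property from the first, and we avoid the main technical work of both. What replaces it is an elementary fact: if $L$ and $J$ are positive semidefinite matrices, then $L^2\ba=\ba J$ implies $L\ba=\ba J^{1/2}$. Apart from basic spectral theory, the only outside results that we use are the Perron--Frobenius theorem and the FKG inequality.

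Let us define the model. The sites of the zig-zag half-plane are the pairs $(k,t)\in\mathbb Z^2$ with $k\ge0$ and $k+t$ even; in~\cite{CHM} the site $(k,t)$ is drawn at $(-k-\frac12,t)$. For $k\ge1$, the site $(k,t)$ is joined to $(k-1,t\pm1)$. Such an edge, with spins $\sigma,\sigma'\in\{\pm1\}$ at its ends, has weight $\exp[K_k\sigma\sigma']$, where
\[
e^{-2K_k}=\tan\tfrac12\theta_k,\qquad \theta_k\in(0,\tfrac\pi2).
\]
For a finite set $\Lambda$ of sites with $k\ge1$, let $\mathbb E^+_\Lambda$ be the expectation in the model with all spins outside $\Lambda$ frozen to $+1$. If $\Lambda\subset\Lambda'$, the model in $\Lambda$ is the model in $\Lambda'$ conditioned on an increasing event. Increasing functions of the spins have non-negative covariance by the FKG inequality (see~\cite[Chapter~3]{FV}), so $\mathbb E^+_{\Lambda'}[\sigma_v]\le\mathbb E^+_\Lambda[\sigma_v]$ for every site $v$. Hence all exhaustions of the half-plane give the same magnetization in the column $2m$, namely
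\begin{equation}\label{eq:M}
M_m\ =\ \inf\nolimits_\Lambda\,\mathbb E^+_\Lambda[\sigma_{(2m,0)}].
\end{equation}

Write $c_k:=\cos\theta_k$ and $s_k:=\sin\theta_k$, and define a bounded operator on $\ell^2$ by
\[
D:=\left[\begin{array}{cccc}
d_1&0&0&\dots\\ -h_1&d_2&0&\dots\\ 0&-h_2&d_3&\dots\\ \dots&\dots&\dots&\dots
\end{array}\right],\qquad
\begin{array}{l} d_k:=c_{2k-1}c_{2k},\\[3pt] h_k:=s_{2k}s_{2k+1}.\end{array}
\]
As in~\cite{CHM}, put $D_{\mathrm{even}}:=iD$ and $J:=D_{\mathrm{even}}D^*_{\mathrm{even}}=DD^\top$, and let $U_{\mathrm{even}}$ be the partial isometry in the polar decomposition $D^*_{\mathrm{even}}=U_{\mathrm{even}}J^{1/2}$. The matrix $J$ is tridiagonal, with off-diagonal entries $-d_kh_k\ne0$. We denote by $\nu_J$ its spectral measure at the first basis vector $e_1$, and by $\mathrm H_m[\mu]:=\det[\int\lambda^{p+q}\mu(d\lambda)]_{p,q=0}^{m-1}$ the Hankel determinants of a measure $\mu$. Finally, $Q_{[m]}$ stands for the upper left $m\times m$ block of a matrix $Q$, which is written $P_mQP_m$ in~\cite{CHM}.

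\begin{theo}[\textbf{Chelkak--Hongler--Mahfouf}]\label{thm:main}
Let $\theta_1,\theta_2,\ldots\in(0,\frac\pi2)$ be arbitrary. Then, for every $m\ge1$,
\begin{equation}\label{eq:main}
M_m\ =\ \big|\det (U_{\mathrm{even}})_{[m]}\big|
\ =\ \frac{\det (J^{1/2})_{[m]}}{\prod_{k=1}^{2m}\cos\theta_k}
\ =\ \frac{\mathrm H_m[\lambda^{1/2}\nu_J]}{(\mathrm H_m[\nu_J]\cdot\mathrm H_m[\lambda\nu_J])^{1/2}}\,.
\end{equation}
\end{theo}

\begin{rem}
The proof also gives an exact formula in finite width. If the column $2N$ is frozen to $+1$ as well, it suffices to replace $J^{1/2}$ by $(J_{[N]})^{1/2}$; see Proposition~\ref{prop:strip}.
\end{rem}

The note is organized as follows. In Section~\ref{sc:chain} we compute the magnetization of a finite quantum chain. In Section~\ref{sc:layered} we identify it with the magnetization of the layered model in a strip, and obtain Theorem~\ref{thm:main} by letting the width grow.

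\section{Spins and disorders in a finite chain}\label{sc:chain}

Fix $N\ge2$ and put
\[
D_N:=D_{[N]},\qquad J_N:=J_{[N]},\qquad S_N:=J_N^{1/2}.
\]
We will repeatedly use that $(QQ')_{[m]}=Q_{[m]}Q'_{[m]}$ when $Q$ is lower triangular. In particular $J_N=D_ND_N^\top$, so $J_N$ and $S_N$ are positive definite.

\subsection{Definitions and commutation relations}
Let $\cF$ be the space of real functions of $\xi=(\xi_1,\dots,\xi_N)\in\{\pm1\}^N$, with the scalar product $\langle g,g'\rangle=\sum_\xi g(\xi)g'(\xi)$. Let $Z_k$ be the multiplication by $\xi_k$, let $X_k$ be the substitution $\xi_k\mapsto-\xi_k$, and set $Z_0:=I$. These operators are symmetric involutions. Any two of them commute, except that $X_kZ_k=-Z_kX_k$. Define
\begin{equation}\label{eq:H}
\cH\ :=\ \sum_{k=1}^{N}d_kZ_{k-1}Z_k+\sum_{k=1}^{N-1}h_kX_k
\end{equation}
and, for $1\le k\le N$,
\[
Y_k:=X_kX_{k+1}\cdots X_N,\qquad A_k:=Y_kZ_{k-1},\qquad B_k:=Y_kZ_k.
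\]
Thus $A_k$ and $B_k$ are the usual products of a disorder operator and an adjacent spin. The next lemma is their standard equation of motion, cf.~\cite{LSM,KC}.

\begin{lem}\label{lem:motion}
For $1\le k\le N$ one has
\[
\tfrac12[A_k,\cH]=d_kB_k-h_{k-1}B_{k-1},\qquad
\tfrac12[B_k,\cH]=d_kA_k-h_kA_{k+1},
\]
where the terms containing $B_0$ and $A_{N+1}$ are omitted.
\end{lem}

\begin{proof}
The operator $Y_k$ anticommutes with the term $d_kZ_{k-1}Z_k$ of~\eqref{eq:H} and commutes with all the others. The operator $Z_j$ anticommutes with the term $h_jX_j$, which is absent for $j=0,N$, and commutes with all the others. Therefore
\begin{align*}
\tfrac12[A_k,\cH]&=Y_kZ_{k-1}(d_kZ_{k-1}Z_k+h_{k-1}X_{k-1})=d_kY_kZ_k-h_{k-1}Y_{k-1}Z_{k-1},\\
\tfrac12[B_k,\cH]&=Y_kZ_k(d_kZ_{k-1}Z_k+h_kX_k)=d_kY_kZ_{k-1}-h_kY_{k+1}Z_k.\qedhere
\end{align*}
\end{proof}

\subsection{Triangular factorization of the square root}
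The following proposition is a form of the determinantal formula of~\cite{LSM,IR}. The second half of its proof is an operator version of an idea from~\cite[Section~4.2]{CHM}, where the minors of $J^{1/2}$ arise because the observable vanishes on parts of the symmetry axis.

\begin{prop}\label{prop:chain}
Let $\psi\in\cF$ be any unit eigenvector of $\cH$ for its largest eigenvalue $E$, and let $z_k:=\langle\psi,Z_k\psi\rangle$. Then
\begin{equation}\label{eq:chain}
z_m\ =\ \frac{\det (S_N)_{[m]}}{d_1\cdots d_m}\,,\qquad 1\le m\le N.
\end{equation}
Moreover, $\psi(\xi)=0$ whenever $\xi_N=-1$.
\end{prop}

\begin{proof}
The operator $L:=\frac12(E-\cH)$ is positive semidefinite, and $LQ\psi=\frac12[Q,\cH]\psi$ for every operator $Q$. Let $\ba$ and $\bb$ be the $2^N\times N$ matrices with columns $A_k\psi$ and $B_k\psi$, respectively. Applied to $\psi$, Lemma~\ref{lem:motion} reads
\[
L\ba=\bb D_N^\top,\qquad L\bb=\ba D_N.
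\]
Hence $L^2\ba=\ba J_N$, and so $f(L^2)\ba=\ba f(J_N)$ for every polynomial $f$. Choose $f$ that agrees with the square root on the spectra of $L^2$ and $J_N$. Then $f(J_N)=S_N$, and $f(L^2)=L$ because $L\ge0$. Thus
\begin{equation}\label{eq:sqrt}
\ba S_N\ =\ L\ba\ =\ \bb D_N^\top.
\end{equation}

Take the scalar products of the columns of~\eqref{eq:sqrt} with the vectors $Y_j\psi$, $1\le j\le N$. This gives an identity between $N\times N$ matrices,
\begin{equation}\label{eq:LU}
\alpha S_N=\beta D_N^\top,\qquad
\alpha_{jk}:=\langle\psi,Y_jY_kZ_{k-1}\psi\rangle,\quad
\beta_{jk}:=\langle\psi,Y_jY_kZ_k\psi\rangle.
\end{equation}
The product of two anticommuting symmetric operators is antisymmetric, so its quadratic form vanishes. For $j<k$ the operator $Y_jY_k=X_j\cdots X_{k-1}$ anticommutes with $Z_{k-1}$, whence $\alpha_{jk}=0$. For $j>k$ the operator $Y_jY_k=X_k\cdots X_{j-1}$ anticommutes with $Z_k$, whence $\beta_{jk}=0$. So $\alpha$ is lower triangular with $\alpha_{kk}=z_{k-1}$, while $\beta D_N^\top$ is upper triangular with diagonal entries $z_kd_k$. Comparing the upper left $m\times m$ minors in~\eqref{eq:LU}, we get
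\[
z_0\cdots z_{m-1}\cdot\det(S_N)_{[m]}\ =\ z_1\cdots z_m\cdot d_1\cdots d_m.
\]
Since $z_0=1$ and $\det(S_N)_{[m]}>0$, all the $z_m$ are positive by induction. Cancelling the common factors gives~\eqref{eq:chain}.

For $m=N$, formula~\eqref{eq:chain} says that $\sum_\xi\xi_N\psi(\xi)^2=\det S_N/\det D_N=1$. As $\psi$ is a unit vector, this proves the last claim.
\end{proof}

\section{Layered model in a strip and in the half-plane}\label{sc:layered}

\subsection{Transfer matrix of a zig-zag strip}
Freeze the columns $0$ and $2N$ to $+1$. Two consecutive rows of the resulting strip form a path that visits each column once, and these paths partition the edges of the strip. Denote the spins along such a path by $\sigma_0,\dots,\sigma_{2N}$, so that $\sigma_0=\sigma_{2N}=1$. The weight of the path is
\[
T(\xi,\tau):=\exp\sum_{k=1}^{2N}K_k\sigma_{k-1}\sigma_k,\qquad
\begin{array}{l}\xi:=(\sigma_2,\sigma_4,\dots,\sigma_{2N}),\\[2pt] \tau:=(\sigma_1,\sigma_3,\dots,\sigma_{2N-1}).\end{array}
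\]
The transfer matrix from one even row to the next is $V:=TT^\top$. It acts on the subspace $\cF_+\subset\cF$ of functions supported on $\{\xi_N=1\}$. Since $X_N$ does not occur in~\eqref{eq:H}, the operator $\cH$ preserves $\cF_+$; let $\cH_+$ be its restriction.

For free boundary conditions, the next lemma is due to Igl\'oi and Lajk\'o~\cite{IL}, who compute the entries of the commutator. We work with $T$ instead of $V$ and use a telescoping sum, a device familiar from~\cite{Su}.

\begin{lem}\label{lem:commute}
The operators $V$ and $\cH_+$ commute.
\end{lem}

\begin{proof}
Put $w_k:=c_k\sigma_{k-1}\sigma_k$. Since $e^{\mp2K_k}=(1\mp c_k)/s_k$, changing the sign of $\sigma_{k-1}\sigma_k$ multiplies the weight of the $k$-th edge by $(1-w_k)/s_k$. For $1\le k\le 2N-1$, let $F_k$ be the substitution $\sigma_k\mapsto-\sigma_k$. Viewing $T$ as a function of the spins, we obtain $s_ks_{k+1}F_kT=(1-w_k)(1-w_{k+1})T$, that is,
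\[
(s_ks_{k+1}F_k-c_kc_{k+1}\sigma_{k-1}\sigma_{k+1})\,T\ =\ (1-w_k-w_{k+1})\,T.
\]
Multiply by $(-1)^k$ and sum over $1\le k\le 2N-1$. The right-hand side telescopes to $(w_1+w_{2N}-1)T$. On the left-hand side, the flips with even $k$ and the products with odd $k$ add up to $\cH_+$, acting on $\xi$. Moving the other terms to the right, we find there the operator
\[
\cH':=\sum_{k\ \mathrm{odd}}s_ks_{k+1}F_k+\sum_{k\ \mathrm{even}}c_kc_{k+1}\sigma_{k-1}\sigma_{k+1}+c_1\sigma_1+c_{2N}\sigma_{2N-1}-1,
\]
which is symmetric and acts on $\tau$ only. In matrix form, $\cH_+T=T\cH'$. Hence $\cH_+V=T\cH'T^\top$ is symmetric, and so it equals its transpose $V\cH_+$.
\end{proof}

\begin{prop}\label{prop:strip}
Let $\Lambda_{N,n}$ be the set of sites $(k,t)$ with $0<k<2N$ and $|t|<2n$. Then, for $1\le m<N$,
\[
\lim_{n\to\infty}\mathbb E^+_{\Lambda_{N,n}}[\sigma_{(2m,0)}]\ =\ \frac{\det(S_N)_{[m]}}{d_1\cdots d_m}\,.
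\]
\end{prop}

\begin{proof}
Let $\delta\in\cF_+$ be the indicator of the configuration $(1,\dots,1)$. In $\Lambda_{N,n}$, the probability that the row $t=0$ equals $\xi$ is proportional to $[(V^n\delta)(\xi)]^2$. The matrix $V$ is positive semidefinite and has positive entries. By the Perron--Frobenius theorem, its largest eigenvalue is simple and has a unit eigenvector $\psi\in\cF_+$ that is strictly positive on $\{\xi_N=1\}$. Thus $V^n\delta/\|V^n\delta\|\to\psi$, and the limit in the statement equals $\langle\psi,Z_m\psi\rangle$.

By Lemma~\ref{lem:commute} and the simplicity of the eigenvalue, $\psi$ is also an eigenvector of $\cH$. To apply Proposition~\ref{prop:chain}, we check that its eigenvalue is the largest one, $E$. The off-diagonal entries of $\cH$ are non-negative, so $\langle|g|,\cH|g|\rangle\ge\langle g,\cH g\rangle$ for all $g\in\cF$. Hence $E$ has a non-negative unit eigenvector $\phi$. By the last claim of Proposition~\ref{prop:chain}, $\phi\in\cF_+$, and so $\langle\phi,\psi\rangle>0$. As $\cH$ is symmetric, $\psi$ and $\phi$ have the same eigenvalue.
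\end{proof}

\subsection{Half-plane limit and Hankel determinants}
It remains to let $N\to\infty$ and to rewrite the answer in the two other forms; the rewriting is done as in~\cite{CHM}.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Since $J$ is tridiagonal, $f(J_N)_{[m]}=f(J)_{[m]}$ for every polynomial $f$ and all $N\ge m+\deg f$. The spectra of $J$ and of all the $J_N$ lie in $[0,\|J\|]$, where the square root is a uniform limit of polynomials. Hence $(S_N)_{[m]}\to(J^{1/2})_{[m]}$ as $N\to\infty$. The sets $\Lambda_{N,n}$ increase in both indices, and every $\Lambda$ in~\eqref{eq:M} is contained in one of them. By monotonicity and Proposition~\ref{prop:strip},
\begin{equation}\label{eq:limit}
M_m\ =\ \lim_{N\to\infty}\lim_{n\to\infty}\mathbb E^+_{\Lambda_{N,n}}[\sigma_{(2m,0)}]\ =\ \frac{\det(J^{1/2})_{[m]}}{d_1\cdots d_m}\,.
\end{equation}
As $d_1\cdots d_m=\prod_{k=1}^{2m}\cos\theta_k$, this is the second formula for $M_m$ in~\eqref{eq:main}.

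The operator $U^*_{\mathrm{even}}U_{\mathrm{even}}$ is the orthogonal projection onto $(\ker J^{1/2})^\perp$. Therefore
\[
iD\,U_{\mathrm{even}}\ =\ J^{1/2}U^*_{\mathrm{even}}U_{\mathrm{even}}\ =\ J^{1/2}.
\]
Since $D$ is lower triangular, it follows that $iD_{[m]}(U_{\mathrm{even}})_{[m]}=(J^{1/2})_{[m]}$. The determinant of the right-hand side is non-negative, so taking absolute values of determinants and using~\eqref{eq:limit} gives the first formula.

Finally, for $p\ge 0$ the last nonzero coordinate of $J^pe_1$ has index $p+1$. So the vectors $e_1,Je_1,\dots,J^{m-1}e_1$ lie in $\mathbb R^m\subset\ell^2$ and are the columns of an invertible $m\times m$ matrix $R$. For $\gamma\in\{0,\frac12,1\}$ we have $\int\lambda^{p+q+\gamma}\nu_J(d\lambda)=\langle J^pe_1,J^\gamma J^qe_1\rangle$, whence
\[
\mathrm H_m[\lambda^\gamma\nu_J]\ =\ (\det R)^2\cdot\det(J^\gamma)_{[m]}.
\]
The last determinant equals $1$ for $\gamma=0$ and $(d_1\cdots d_m)^2$ for $\gamma=1$. Together with~\eqref{eq:limit}, this gives the third formula.
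\end{proof}

\begin{thebibliography}{99}

\bibitem{AM74} H.~Au-Yang and B.~M.~McCoy, \emph{Theory of layered Ising models: thermodynamics}, Phys. Rev. B \textbf{10} (1974), 886.

\bibitem{CHM} D.~Chelkak, C.~Hongler and R.~Mahfouf, \emph{Magnetization in the zig-zag layered Ising model and orthogonal polynomials}, Ann. Inst. Fourier \textbf{74} (2024), no.~6, 2275--2330; arXiv:1904.09168.

\bibitem{FV} S.~Friedli and Y.~Velenik, \emph{Statistical Mechanics of Lattice Systems: A Concrete Mathematical Introduction}, Cambridge University Press, 2017.

\bibitem{GV} S.~Gopalakrishnan and R.~Vasseur, \emph{Long-lived local coherences at high temperature from frozen domain walls}, arXiv:2610.20724 (2026).

\bibitem{IL} F.~Igl\'oi and P.~Lajk\'o, \emph{Surface magnetisation and surface correlations in aperiodic Ising models}, J. Phys. A \textbf{29} (1996), 4803; arXiv:cond-mat/9606058.

\bibitem{IR} F.~Igl\'oi and H.~Rieger, \emph{The random transverse Ising spin chain and random walks}, Phys. Rev. B \textbf{57} (1998), 11404; arXiv:cond-mat/9709260.

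\bibitem{KC} L.~P.~Kadanoff and H.~Ceva, \emph{Determination of an operator algebra for the two-dimensional Ising model}, Phys. Rev. B \textbf{3} (1971), 3918.

\bibitem{LSM} E.~Lieb, T.~Schultz and D.~Mattis, \emph{Two soluble models of an antiferromagnetic chain}, Ann. Physics \textbf{16} (1961), 407--466.

\bibitem{MW68} B.~M.~McCoy and T.~T.~Wu, \emph{Theory of a two-dimensional Ising model with random impurities. I. Thermodynamics}, Phys. Rev. \textbf{176} (1968), 631.

\bibitem{MW-book} B.~M.~McCoy and T.~T.~Wu, \emph{The Two-Dimensional Ising Model}, Harvard University Press, 1973.

\bibitem{SM} M.~J.~Stephen and L.~Mittag, \emph{A new representation of the solution of the Ising model}, J. Math. Phys. \textbf{13} (1972), 1944.

\bibitem{Su} B.~Sutherland, \emph{Two-dimensional hydrogen bonded crystals without the ice rule}, J. Math. Phys. \textbf{11} (1970), 3183.

\end{thebibliography}

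\end{document}
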